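\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}{\operatorname{val}}

\title{Integrality Ratio Two for Asymmetric TSP and\\
Asymmetric Path TSP beyond Half-Integrality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The natural LP relaxations of Asymmetric TSP and Asymmetric Path TSP have integrality ratios between $2$ and about $12.26$. It is open whether the two ratios are equal and whether either is $2$. We determine both ratios for a class of LP solutions with unbounded denominators: those that decompose along minimum cuts into half-integral pieces and directed wheels, nested to any depth. The class contains all half-integral solutions and all cycle cut solutions, half-integral or not. Given such a solution $x$ and its decomposition, a deterministic polynomial-time algorithm finds a tour of cost at most $2c(x)$, or an $s$-$t$ path through all vertices of cost at most $2c(x)-c(s,t)$. The factor $2$ is best possible for both problems. For an arbitrary LP solution, the same bounds hold with an additive term for each piece of another kind. The questions for general instances remain open. Our proof bounds the cost of covering a set together with the cost of crossing it, when the entry and the exit are drawn independently.
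\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{The problem and our results}

Let $c$ be a directed metric on a set $V$ of $n$ vertices. \emph{Asymmetric TSP} asks for a cheapest tour through $V$, and \emph{Asymmetric Path TSP} for a cheapest path through $V$ from a given vertex $s$ to a given vertex $t\ne s$. The natural relaxation of Asymmetric TSP minimizes $c(x)=\sum_e c(e)x_e$ subject to
\begin{equation}\label{eq:lp}
 x\ge0,\qquad x(\delta^-(v))=x(\delta^+(v))=1,\qquad x(\delta^-(U))\ge1
\end{equation}
for all vertices $v$ and all nonempty proper vertex sets $U$. Here $\delta^-$ and $\delta^+$ denote entering and leaving edges. For the path version, we add a vertex $r$ whose only edges are $(r,s)$ and $(t,r)$, both of cost zero, and impose the same constraints. For the tour version, we let $r$ be any vertex. In both cases $V_0$ is the set of vertices other than $r$.

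Li~\cite{Li26} showed that the two problems have the same approximability up to an arbitrarily small error. Whether their relaxations have the same integrality ratio is left open there; it is Open Problem~9.25 of Traub and Vygen~\cite{TV25}. Behind it lies the question whether the known lower bound $2$ is the true ratio of both. We do not settle these questions in general, and we do not improve the worst-case approximation ratio. We answer both questions for the following class of solutions.

Fix a feasible $x$. A set $S\subseteq V_0$ is \emph{tight} if $x(\delta^-(S))=1$. A \emph{hierarchy} is a rooted tree of tight sets with root $V_0$, whose leaves are the singletons, and in which every inner node is partitioned by its two or more children. The \emph{quotient} of an inner node $S$ is obtained by contracting each child, contracting the complement of $S$, and adding the values of parallel edges. It again satisfies~\eqref{eq:lp}.

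A quotient is \emph{half-integral} if its values lie in $\{0,\frac12,1\}$. It is a \emph{wheel} if its vertices can be named $h,v_1,\ldots,v_k$ so that it is a convex combination of the $k$ Hamiltonian cycles obtained by inserting $h$ into an edge of the directed cycle $v_1,\ldots,v_k$. The contracted complement may be any of these vertices. We call a node \emph{regular} if its quotient is half-integral or a wheel, and we call $x$ \emph{decomposable} if it has a hierarchy whose inner nodes are all regular.

\begin{theorem}\label{thm:main}
Given a decomposable solution $x$ and such a hierarchy, one can compute in deterministic polynomial time a solution of cost at most $2c(x)$ for Asymmetric TSP, and of cost at most $2c(x)-c(s,t)$ for Asymmetric Path TSP.
\end{theorem}

\begin{theorem}\label{thm:tight}
On instances that have a decomposable optimum LP solution, both relaxations have integrality ratio exactly $2$.
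\end{theorem}

Every half-integral solution is decomposable. Every quotient with three vertices is a wheel, since it is a convex combination of the two directed triangles. So the class also contains every \emph{cycle cut} solution, in which each tight set with at least two vertices is the disjoint union of two tight sets. The conditions concern only sums of values between sets, and the class contains vertices of the polytope~\eqref{eq:lp} with every denominator (Section~\ref{sec:setting}).

\paragraph{Main idea.}
A tour has to cover a tight set once, but it may also cross the set on its way to other vertices. These crossings can accumulate over the levels of a hierarchy. We show that twice the LP cost inside a set pays for one covering walk \emph{and} one crossing, provided that the entry and the exit are drawn independently according to $x$. At a regular node, we can serve these two requests so that each child receives, on average, the same two requests. Nothing is then lost from one level to the next.

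\paragraph{More general results.}
For arbitrary solutions, any excess over the factor $2$ can be charged to the nodes that are not regular. Let $c_x(S)$ be the sum of $c(e)x_e$ over the edges between different children of $S$. An \emph{entry} of a tight set $W$ is the head of a support edge entering $W$, and an \emph{exit} is the tail of a support edge leaving $W$. Let $\Delta(W)$ be the largest distance from $u$ to $v$ in the support graph induced on $W$, over pairs in which $u$ is an entry or $v$ is an exit. Define
\[
 \omega(S)=c_x(S)+\sum_{W\text{ child of }S}\Delta(W).
\]
Thus $\omega(S)$ involves the cost of crossing the children, but not of covering them.

\begin{theorem}\label{thm:general}
Given any feasible $x$ and any hierarchy, the bounds of Theorem~\ref{thm:main} hold with the additional term $41\sum_S\omega(S)$, where the sum is over the inner nodes that are not regular.
\end{theorem}

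\subsection{Related work}

\paragraph{Asymmetric TSP.}
Charikar, Goemans and Karloff~\cite{CGK06} proved the lower bound $2$ with half-integral solutions. For those, the matching upper bound is immediate, because $2x$ is a connected Eulerian multigraph. Svensson, Tarnawski and V\'egh~\cite{STV20} gave the first constant upper bound in general, using laminar families of tight sets. It was lowered by Traub and Vygen~\cite{TV22,TV25}, by Vygen~\cite{Vyg26}, and to about $12.26$ by Hajiaghayi and Yun~\cite{HY26}.

\paragraph{Asymmetric Path TSP.}
Simple instances with ratio tending to $2$ appear in~\cite{FGS16,KTV20}. K\"ohne, Traub and Vygen~\cite{KTV20} showed that an integrality ratio $\rho$ for tours implies a ratio of at most $4\rho-3$ for paths. The bound of~\cite{HY26} holds for paths as well. The reductions of Feige and Singh~\cite{FS07} and of Li~\cite{Li26} compare with an optimum integral solution and give no bound on the integrality ratio.

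\paragraph{The symmetric case.}
Karlin, Klein and Oveis Gharan~\cite{KKO20} used hierarchies of tight sets for half-integral metric TSP. The closest earlier work is by Jin, Klein and Williamson~\cite{JKW22}, who proved the conjectured ratio $\frac43$ for solutions that are both half-integral and cycle cut. From them we take the idea of passing a distribution of boundary edges down a hierarchy. Our invariant is different, and in the directed setting either of their two assumptions suffices by itself.

\subsection{Overview of the approach}\label{sec:overview}

\paragraph{Why independence is needed.}
Let $S$ be a directed cycle of $k\ge3$ edges with cost $1$ and value $1-\frac1k$, so that its LP cost is $k-1$. Suppose that the exit always lies two steps before the entry. Then covering $S$ costs $2k-2$ and crossing it costs $k-2$, in total about three times the LP cost. If the entry and the exit are independent and uniform, the expected total is exactly $2(k-1)$. So it is not enough to preserve the marginal distributions of entries and exits.

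\paragraph{Preserving independence.}
At a regular node we choose a multigraph on the quotient in which every vertex has in-degree and out-degree two. We remove from it a cycle through the contracted complement. This cycle crosses the node, and the remaining graph covers it. For a wheel, the multigraph is the sum of two independent Hamiltonian cycles, and we pair the entering edge of one with the leaving edge of the other. For a half-integral quotient, the multigraph is twice the quotient, and the work lies in choosing the cycle. We find four suitable cycles by induction.

\section{The setting and tight sets}\label{sec:setting}

All walks use only edges in the support of $x$ and may repeat vertices and edges. By the triangle inequality, a walk through all vertices can be shortcut to a solution of no greater cost. For a tight set $S$, the vector $x$ is a probability distribution on $\delta^-(S)$ and on $\delta^+(S)$. Let $\mu^-$ and $\mu^+$ be the resulting distributions of the entry and the exit.

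\begin{lemma}[routing]\label{lem:routing}
For every $v\in S$, there is a flow of value $1$ inside $S$, bounded by $x$, with supplies $\mu^-$ and sink $v$. There is also one with source $v$ and demands $\mu^+$.
\end{lemma}

\begin{proof}
Contract the complement of $S$. By~\eqref{eq:lp} and the max-flow min-cut theorem, there is an acyclic unit flow bounded by $x$ from the contracted vertex to $v$. It saturates $\delta^-(S)$, whose capacity is $1$. Restrict it to $S$. The second claim is symmetric.
\end{proof}

In particular, every entry reaches every vertex inside $S$, every vertex reaches every exit, and $\Delta(S)$ is finite.

To obtain decomposable vertices of~\eqref{eq:lp} with denominator $k\ge3$, take directed cycles $a_1,\ldots,a_k$ and $b_1,\ldots,b_k$ with values $1-\frac1k$. Add the edges $(a_i,b_{i+1})$ and $(b_i,a_{i+2})$ with value $\frac1k$, reading indices modulo $k$. A set that splits both cycles is entered by two cycle edges. A set that splits one cycle is entered by a cycle edge and an added edge, and each cycle is entered by $k$ added edges. So the point is feasible. On this support, the degree equations force all added edges to have the same value, and tightness of $B=\{b_1,\ldots,b_k\}$ determines it. Hence the point is a vertex. For $r=a_1$, the hierarchy with inner nodes $V_0$ and $B$ consists of two wheels.

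\section{Plans and their cost}\label{sec:plans}

Let $S$ be a node of the hierarchy, and let $e\in\delta^-(S)$ and $f\in\delta^+(S)$. Write $D_S(e,f)$ for the distance inside $S$ from the head of $e$ to the tail of $f$. A \emph{covering walk} for $(S,e,f)$ is a walk inside $S$ with these ends that visits all of $S$. Our algorithm stores one such walk, and $C_S(e,f)$ denotes its cost. The quantity that we bound is
\[
 \Phi(S)=\sum_{e\in\delta^-(S)}\ \sum_{f\in\delta^+(S)}
 x_ex_f\bigl(C_S(e,f)+D_S(e,f)\bigr).
\]

In the quotient of an inner node $S$, we denote the contracted complement by $r$ as well. An edge of the quotient represents a \emph{bundle} of original edges. To \emph{sample} a bundle is to draw one of its edges with probability proportional to $x$. When bundles occur as arguments of $c$, $C$ or $D$, we mean the expectation over independent samples.

We use multigraphs on the vertices of the quotient and call their edges \emph{arcs}. Each arc is a copy of a bundle. A \emph{transition} at a vertex is a pair of an entering and a leaving arc. If the vertex has two entering and two leaving arcs, each transition $\tau$ has a \emph{complement} $\bar\tau$, formed by the other two arcs. A \emph{plan} for $S$ consists of
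\begin{enumerate}
\item a multigraph $H$ in which all in-degrees and out-degrees are two;
\item a directed cycle $P$ through $r$ that is \emph{removable}, meaning that deleting its arcs leaves a connected graph $H-P$ on all vertices;
\item a transition $\tau_W$ at each child $W$, which is the transition of $P$ if $P$ visits $W$.
\end{enumerate}
The \emph{value} of a plan $\Pi$ is
\begin{equation}\label{eq:value}
 \val(\Pi)=\sum_{g}c(g)+\sum_W\bigl(D_W(\tau_W)+C_W(\bar\tau_W)\bigr),
\end{equation}
where $g$ runs over the arcs not incident to $r$ and $W$ over the children.

Let $a$ and $b$ be the arcs of $P$ that leave and enter $r$, and let $\bar a$ and $\bar b$ be the other two arcs at $r$. Choose an edge from the bundle of every arc. We obtain two walks.

The first follows the edges chosen for $P$ and uses a shortest path in each child on $P$. It crosses $S$ from the edge chosen for $a$ to the edge chosen for $b$.

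For the second, take the edges chosen for the arcs of $H-P$ between children. In every child $W$, add the stored covering walk for $\bar\tau_W$. If $W$ is not on $P$, also add a shortest path for $\tau_W$. The resulting multigraph has the degree balance of a walk from the edge chosen for $\bar a$ to the edge chosen for $\bar b$. It is connected on $S$. Indeed, each child is connected by its covering walk, and an Euler tour of $H-P$ passes $r$ only once, so it links all children without $r$. Hence the multigraph has an Euler walk, which is a covering walk.

If all bundles are sampled independently, the expected total cost of the two walks is $\val(\Pi)$.

\section{The dynamic program}\label{sec:dp}

The algorithm processes the hierarchy from the leaves to the root. A singleton stores the walk of length zero, so its $\Phi$ is zero. Nodes that are not regular are treated in Section~\ref{sec:arbitrary}.

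For a regular node $S$, Sections~\ref{sec:wheel} and~\ref{sec:half} construct a random plan with polynomial support. It is \emph{balanced} in the following sense: the bundles of $a$ and $b$ are independent and distributed according to $x$, and so are those of $\bar a$ and $\bar b$.

For each plan in the support and all edges $e\in\bar a$ and $f\in\bar b$, the algorithm chooses the other edges of the second walk above. The cost of this walk is a sum of known terms, each depending on at most two chosen edges. So the method of conditional expectations finds, in polynomial time, a choice that costs at most the average. For each $(e,f)$, the algorithm stores the cheapest walk found. Since the random plan is balanced, every pair receives a walk.

\begin{lemma}[comparison with plans]\label{lem:plans}
If $\Pi$ is the balanced random plan used for $S$, then $\Phi(S)\le\E\val(\Pi)$.
\end{lemma}

\begin{proof}
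Every plan in the support satisfies $D_S(a,b)+C_S(\bar a,\bar b)\le\val(\Pi)$, by Section~\ref{sec:plans} and the choice of the stored walks. The expectation of the left side is $\Phi(S)$.
\end{proof}

There are fewer than $2n$ nodes. A stored walk contains one stored walk of each child and polynomially many further edges. So all walks have polynomial length, and the running time is polynomial.

\section{The structural theorem and the proofs of Theorems~\ref{thm:main} and~\ref{thm:general}}

\begin{theorem}[the structural theorem]\label{thm:structure}
Every inner node $S$ can be processed in polynomial time so that
\[
 \Phi(S)\le\sum_{W\text{ child of }S}\Phi(W)+
 \begin{cases}
 2c_x(S)&\text{if $S$ is regular,}\\
 41\,\omega(S)&\text{otherwise.}
 \end{cases}
\]
\end{theorem}

We prove it in Sections~\ref{sec:wheel} to~\ref{sec:arbitrary}.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:general}]
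Let $\Omega$ be the additional term in Theorem~\ref{thm:general}; it is zero in Theorem~\ref{thm:main}. Let $c_r$ be the part of $c(x)$ on the edges at $r$. Every other edge joins different children of exactly one node. Summing Theorem~\ref{thm:structure} over the inner nodes gives
\[
 \Phi(V_0)\le2(c(x)-c_r)+\Omega.
\]
For the tour version, draw $e\in\delta^+(r)$ and $f\in\delta^-(r)$ independently according to $x$. With the stored walk they form a closed walk through all vertices, of expected cost at most $c_r+\Phi(V_0)\le2c(x)+\Omega$. We take the best pair.

For the path version, the only pair is $e=(r,s)$, $f=(t,r)$, and $D_{V_0}(e,f)\ge c(s,t)$. So the stored walk costs at most $2c(x)-c(s,t)+\Omega$.
\end{proof}

\section{Wheels}\label{sec:wheel}

Let the quotient of $S$ be $\sum_i m_i\chi^{T_i}$, where $m$ is a probability vector and $T_i$ is obtained from the cycle $R=v_1,\ldots,v_k$ by inserting $h$ between $v_i$ and $v_{i+1}$. Draw $I$ and $J$ independently from $m$, and let $H=T_I+T_J$.

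At each vertex, pair the entering arc of $T_I$ with the leaving arc of $T_J$, and the entering arc of $T_J$ with the leaving arc of $T_I$. We call these two complementary transitions \emph{mixed}. In each of them, the two bundles are independent and distributed according to $x$.

If $I=J$, let $P$ be one copy of $T_I$. It is removable and visits every child, and all transitions at a vertex have the same bundles.

If $I\ne J$, then $H$ is the sum of three cycles:
\[
 R,\qquad Z=h,v_{I+1},\ldots,v_J,\qquad Z'=h,v_{J+1},\ldots,v_I.
\]
Every vertex lies on exactly two of them, and any two of them intersect. Hence deleting any one leaves a connected spanning graph. Moreover, the two cycles through a vertex use the bundles of its two mixed transitions. This is clear at $h$. At $v\in\{v_{I+1},\ldots,v_J\}$, the cycle $Z$ enters as $T_I$ does and leaves as $T_J$ does. Since $v\ne v_{J+1}$ and $v\ne v_I$, the cycle $R$ enters as $T_J$ does and leaves as $T_I$ does. The remaining vertices are symmetric.

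Choose $P$ uniformly from the two cycles through $r$. If a child $W$ is not on $P$, it lies on the cycle that avoids $r$, and we let $\tau_W$ be the transition of that cycle. Given $I$ and $J$, each $\tau_W$ then equals each of the two mixed transitions with probability $\frac12$. The same is true of the transition of $P$ at $r$.

It follows that the random plan is balanced and that $\E[D_W(\tau_W)+C_W(\bar\tau_W)]=\Phi(W)$ for every child. The expected multiplicity of a bundle in $H$ is twice its value. So~\eqref{eq:value} has expectation $2c_x(S)+\sum_W\Phi(W)$, and Lemma~\ref{lem:plans} proves Theorem~\ref{thm:structure} for wheels.

\section{Half-integral quotients}\label{sec:half}

\subsection{Four removable cycles}

Call a directed multigraph $H$ with a vertex $r$ \emph{admissible} if it has at least two vertices, all its in-degrees and out-degrees are two, and every nonempty vertex set avoiding $r$ is entered by at least two arcs. Such a graph has no loops.

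Give every transition at a vertex other than $r$ a \emph{price} $\pi\ge0$. For the induction, we also allow \emph{tolls} $\gamma_a(g)\ge0$ for $a\in\delta^+(r)$ and $g\notin\delta^+(r)$. A cycle that leaves $r$ by $a$ \emph{pays} the prices of its transitions and the tolls $\gamma_a(g)$ of its other arcs. The \emph{budget} is the sum of all prices and all tolls.

\begin{lemma}[four cycles]\label{lem:four}
In an admissible multigraph, one can find in polynomial time removable cycles $P_{ab}$, for $a\in\delta^+(r)$ and $b\in\delta^-(r)$, such that $P_{ab}$ contains $a$ and $b$ and the four cycles together pay at most the budget.
\end{lemma}

\begin{proof}
If $H$ has two vertices, its four cycles of length two are removable and pay exactly the budget. Otherwise we split off a neighbor of $r$, a standard operation for Eulerian digraphs~\cite{Jac88}.

Let $a,a'$ be the arcs leaving $r$, and let $w$ be the head of $a$. Let $g$ be the other arc entering $w$, with tail $y$. Let $h_1,h_2$ be the arcs leaving $w$, with heads $p_1,p_2$. For $\{i,j\}=\{1,2\}$, form $H_i$ by deleting $w$ and adding an arc $a_i=(r,p_i)$, which represents $ah_i$, and an arc $g_i=(y,p_j)$, which represents $gh_j$.

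\emph{One of $H_1,H_2$ is admissible.} Let $U$ avoid $r$ and $w$. Passing to $H_i$ lowers the number of arcs entering $U$ by one if $y,p_j\in U$, and leaves it unchanged otherwise. So $H_i$ fails to be admissible exactly when such a set $U$ contains $y$ and $p_j$ and is entered by only two arcs of $H$. We then say that $U$ \emph{blocks} $H_i$. Two sets blocking $H_1$ and $H_2$ would intersect in $y$. By submodularity, their union would be entered by at most two arcs. Adding $w$ to the union makes $g,h_1,h_2$ internal and leaves at most $2+2-3=1$ entering arc, a contradiction. Blocking sets can be found by a minimum cut computation.

\emph{Lifting.} Let $P$ be a removable cycle of an admissible $H_i$. Replace $a_i$ and $g_i$ by the arcs that they represent. If $P$ contains both, the result visits $w$ twice. In that case, delete the part between the two visits, so that the cycle begins with $ah_j$. The lifted cycle $Q$ has the first and last arcs that correspond to those of $P$. It is removable: the lift of $H_i-P$ connects all vertices other than $w$, and two arcs at $w$ lie outside $Q$.

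Transitions at vertices other than $w$ keep their prices in $H_i$. Arcs not incident to $w$ keep their tolls, with the arcs leaving $r$ identified in the natural way. It remains to choose $i$ and account for the payments at $w$. Put
\[
 A_\ell=\pi(a,h_\ell)+\gamma_a(h_\ell)\qquad(\ell=1,2).
\]

\emph{Case 1: $y=r$.} Then $g=a'$, and both $H_1$ and $H_2$ are admissible. Put $A'_\ell=\pi(a',h_\ell)+\gamma_{a'}(h_\ell)$. Passing to $H_i$ lowers the budget by $A_1+A_2+A'_1+A'_2$. Lifting the four cycles raises their payment by $2A_i+2A'_j$. For one of the two choices of $i$, this increase is at most the decrease of the budget, and induction applies.

\emph{Case 2: $y\ne r$.} If both graphs are admissible, choose $i$ with $A_i\le A_j$. Otherwise choose the admissible one. Set
\[
 \gamma_{a'}(g_i)=\gamma_{a'}(g)+\pi(g,h_j)+\gamma_{a'}(h_j).
\]
This toll is made up of terms that disappear from the budget. With it, lifting does not change the payment of a cycle that starts with $a'$. A lifted cycle that starts with $a$ pays $A_j$ at $w$ if $P$ contains $g_i$, and $A_i$ otherwise.

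If $A_i\le A_j$, set $\gamma_{a_i}(g_i)=A_j-A_i$.

If $A_i>A_j$, some set $U$ blocks $H_j$. It contains $y$ and $p_i$, but not $p_j$, since it does not block $H_i$. In $H_i$, exactly two arcs enter $U$, so exactly two leave it: $g_i$ and another arc $g^*$. A cycle that starts with $a_i$ enters $U$, and therefore contains $g_i$ or $g^*$. Set $\gamma_{a_i}(g_i)=0$ and raise $\gamma_{a_i}(g^*)$ by $A_i-A_j$.

In both situations, lifting a cycle that starts with $a_i$ raises its payment by at most $\min\{A_1,A_2\}$; any deleted part has a nonnegative payment. There are two such cycles. The budget has dropped by at least
\[
 A_1+A_2-|A_1-A_2|=2\min\{A_1,A_2\},
\]
so induction applies again.
\end{proof}

\subsection{The plans}

Let the quotient of $S$ be half-integral. Let $H$ contain one arc for each bundle of value $\frac12$ and two for each bundle of value $1$. By~\eqref{eq:lp}, $H$ is admissible. For a transition $\tau$ at a child $W$, define
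\[
 \psi_W(\tau)=D_W(\tau)+C_W(\bar\tau),\qquad
 \pi(\tau)=\psi_W(\tau)-\min\psi_W.
\]
Sampling the bundles of a uniformly random transition gives independent edges distributed according to $x$. Hence the four values of $\psi_W$ have average $\Phi(W)$.

Apply Lemma~\ref{lem:four} with these prices and zero tolls, and choose $P$ uniformly from the four cycles. At a child not on $P$, let $\tau_W$ minimize $\psi_W$. The transition of $P$ at $r$ is uniform, so the random plan is balanced. Its expected value is at most
\[
 2c_x(S)+\sum_W\Bigl(\min\psi_W+\frac14\sum_{\tau\text{ at }W}\pi(\tau)\Bigr)
 =2c_x(S)+\sum_W\Phi(W).
\]
With Lemma~\ref{lem:plans}, this proves Theorem~\ref{thm:structure} for all regular nodes.

\section{Arbitrary quotients}\label{sec:arbitrary}

This section is needed only for Theorem~\ref{thm:general}. For vertices $A,B$ of a digraph with nonnegative costs, let $\LP(A,B)$ be the minimum cost of a unit $A$-$B$ flow that enters every nonempty vertex set avoiding $A$ with value at least $1$. For $A=B$, the flow is a circulation. Whenever such a flow exists, the algorithms of Hajiaghayi and Yun~\cite[Theorem~1.1]{HY26} find in polynomial time an $A$-$B$ walk through all vertices of cost at most $\rho\,\LP(A,B)$, where we may take $\rho=12.3$.

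Consider the digraph on the children of $S$. Give each support edge $g$ that enters a child $W$ from another child the cost $c(g)+\Delta(W)$, and let $M$ be the cost of $x$ in this digraph. Draw $e\in\delta^-(S)$ and $f\in\delta^+(S)$ according to $x$, and let $A$ and $B$ be the children containing the entry and the exit. Since every child is tight,
\begin{equation}\label{eq:omega}
 M+\E\Delta(A)=\omega(S).
\end{equation}

Let $A'$ and $B'$ be independent copies of $A$ and $B$. Add to $x$ a shortest $A$-$A'$ path and a shortest $B'$-$B$ path, averaged over $A'$ and $B'$. The result is a unit $A$-$B$ flow. A nonempty set $U$ of children avoiding $A$ receives at least $1-\Pr[A'\in U]$ from $x$ and at least $\Pr[A'\in U]$ from the first path. By Lemma~\ref{lem:routing}, applied in the quotient, each of the two paths has expected cost at most $M$. Thus $\E\,\LP(A,B)\le3M$.

The algorithm computes an $A$-$B$ walk through all children and expands each visit by a shortest path. In each child $W$, it replaces one of these paths by three pieces: a path to the start of the cheapest walk stored for $W$, that walk, and a path from its end. The stored walk costs at most $\Phi(W)$ and the two paths at most $\Delta(W)$ each. Therefore
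\begin{align*}
 C_S(e,f)&\le\rho\,\LP(A,B)+\Delta(A)+\sum_W\bigl(\Delta(W)+\Phi(W)\bigr),\\
 D_S(e,f)&\le\LP(A,B)+\Delta(A).
\end{align*}
Taking expectations and using~\eqref{eq:omega} gives $\Phi(S)\le\sum_W\Phi(W)+(3\rho+4)\omega(S)$. Since $3\rho+4<41$, this completes the proof of Theorem~\ref{thm:structure}.

\section{Tight instances}\label{sec:tight}

We now prove Theorem~\ref{thm:tight}. The upper bound is Theorem~\ref{thm:main}. The instances below are variants of the known ones~\cite{CGK06,FGS16,KTV20}; we include them to check that they have decomposable optimum solutions.

Each metric is given by the distances in a digraph, with infinite distances replaced by a large number. Expanding edges into shortest paths turns a solution of the problem or of the LP into a flow in that digraph, with the same cost and satisfying the cut constraints.

A \emph{chain} has positions $0,\ldots,q$, where $q\ge2$. Its $i$th \emph{link} consists of a forward edge from position $i-1$ to position $i$ and a backward edge. The inner positions have no other edges to the rest of the digraph. So a flow has the same net value $j$ on all links of a chain. Any two links form a cut, and hence together carry at least $2$. Thus all $q$ links carry at least $q$, and at most one link is unused.

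In both examples, $x$ satisfies the degree constraints, and its restriction to $V_0$ is an average of spanning trees if directions are ignored. Then every nonempty $U\subseteq V_0$ spans value at most $|U|-1$, so $x$ is feasible.

\paragraph{Paths.}
Take two chains $a_0,\ldots,a_q$ and $b_0,\ldots,b_q$, with value $\frac34$ on forward edges and $\frac14$ on backward edges. Add $(s,a_0)$, $(s,b_0)$, $(a_q,t)$ and $(b_q,t)$ with value $\frac12$. Join $a_0$ with $b_0$, and $a_q$ with $b_q$, in both directions with value $\frac14$. Backward edges cost $1$ and all others cost $0$, so $x$ costs $q/2$.

Merge each chain link by link, then merge the two chains, and then add $s$ and $t$. Each merge joins two sets by edges of total value $1$. Sampling one edge per merge gives the required spanning trees, and the merges form a hierarchy with two children per inner node. So $x$ is decomposable.

The net values $j_1,j_2$ of a flow on the two chains add up to $1$. A chain with net value $j$ carries at least $q(1-j)/2$ backward, so every LP solution costs at least $q/2$, and $x$ is optimum. In an integral solution, one chain has $j\le0$, and each of its used links contains a backward edge. The cost is at least $q-1$, so the ratio tends to $2$.

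\paragraph{Tours.}
Start with one chain on level $1$, and join $r$ to its two ends in both directions at cost zero. For $\ell<L$, replace each inner position of each chain on level $\ell$ by a chain on level $\ell+1$. Attach the two forward edges at this position to the first vertex of the new chain, and the two backward edges to its last vertex. Edges on level $\ell$ cost $1/(q(q-1)^{\ell-1})$.

Let $x=\frac12$ on every edge. Choosing one edge per link gives the required spanning trees. The cost of $x$ is $L$, which is optimum because every chain carries at least $q$. Being half-integral, $x$ is decomposable.

Consider a tour and a chain with net value $j$. Its $i$th link is used $|j|+2n_i$ times, for an integer $n_i\ge0$. The chain at position $i$, if there is one, has net value $n_i-n_{i+1}$. Let $z$ count the indices with $n_i\ne n_{i+1}$.

If $j\ne0$, then $z\le2\sum_in_i$, so the links are used at least $q+z$ times. If $j=0$, at most one $n_i$ is zero. Let $u$ count the indices with $n_i\ge2$. Then $z\le2(1+u)$, and the links are used at least $2(q-1)+2u\ge2q-4+z$ times.

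Let $p_\ell$ be the fraction of chains on level $\ell$ with $j\ne0$, and put $p_{L+1}=0$. Averaging over its chains, level $\ell$ costs at least $2-p_\ell+p_{\ell+1}-5/q$. The tour therefore costs at least $2L-1-5L/q$, and the ratio tends to $2$ as $L$ and $q$ grow. This proves Theorem~\ref{thm:tight}.

\section{Conclusion}

On decomposable solutions, the relaxations of Asymmetric TSP and Asymmetric Path TSP both have integrality ratio $2$. In particular, no nesting of half-integral points and wheels along minimum cuts can improve the known lower bound for either problem.

The general case remains open. Our proof suggests a stronger question that treats tours and paths together. For every tight set, with an independent entry and exit, is the expected cost of a cheapest covering walk plus a shortest path at most twice the LP cost inside the set? A positive answer would show that both integrality ratios are $2$.

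\section*{Statement on the use of AI}
The results were obtained and the paper was written by an AI system. The proofs have not been formally verified.

\end{document}
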